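\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\gu}{\mathfrak{g}}
\newcommand{\ko}{\mathfrak{k}}
\newcommand{\po}{\mathfrak{p}}
\newcommand{\ho}{\mathfrak{h}}
\newcommand{\qo}{\mathfrak{q}}
\newcommand{\zo}{\mathfrak{z}}
\newcommand{\si}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Hamc}{\mathcal{H}_{\mathrm{c}}}
\newcommand{\Xnh}{X_{\mathrm{nh}}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
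\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}

\title[Hamiltonizable Chaplygin systems]{Classification of the Hamiltonizable Chaplygin systems associated to Cartan decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Hamiltonizable Chaplygin systems associated to Cartan decompositions. The classification covers every real simple Lie group, every vertical vector, every inertia tensor and every value of the internal momentum, and it allows arbitrary gauge transformations of the non-holonomic two-form. Semi-simple groups are covered as well, at non-zero momentum provided that each simple factor takes part in the constraints. Hamiltonization is possible only if the ultimate reduced configuration space is a symmetric $R$-space. Unless this space is a sphere or a real projective space, the multiplier is constant and the inverse inertia tensor is $\Ad$-invariant up to four-forms on spherical factors.
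\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We determine the Hamiltonizable members of the family of non-holonomic systems which Hochgerner \cite{H09} has attached to semi-simple Lie groups. The data are a Cartan decomposition $\gu=\ko\oplus\po$, an element $w_0$ of a maximal abelian subspace $\mathfrak a\subset\po$, and an inertia tensor $\I$ on $\ko$. The configuration space, the constraint and the Lagrangian are
\[
 K\times[w_0,\ko]\ni(s,x),\qquad x'=[w_0,s's^{-1}],\qquad
 \tfrac12\ip{\I s^{-1}s',s^{-1}s'}+\tfrac12\ip{x',x'}.
\]
For $G=\SO(n,1)$ this is the $n$-dimensional Chaplygin ball. The stabilizer $H$ of $w_0$ in $K$ acts by internal symmetries, and its momentum map $J_H$ is conserved. Thus the compressed system on $T^*K$ descends to the ultimate reduced spaces
\[
 \W_\alpha:=J_H^{-1}(\alpha)/H_\alpha .
\]

The main theorem of \cite{H09} (Theorem~3.6 there) concerns $\alpha=0$ and one particular almost symplectic form on $\W_0$, obtained by truncation. It says that this form is conformally symplectic if and only if $\I$ satisfies a certain system of equations at every $s\in K$. These equations are tested on examples but not solved, and non-zero momentum is posed as an open problem in \cite[Section~5]{H09}.

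Here $\alpha$ is arbitrary, and we admit every semi-basic perturbation of the canonical form which yields the correct dynamics. Theorem~\ref{thm:main} lists all Hamiltonizable cases. Its content is the following.
\begin{itemize}
\item If the parabolic subalgebra defined by $w_0$ has non-abelian nilradical, then no inertia tensor is Hamiltonizable at any momentum. For instance, this excludes every $w_0\ne0$ in every real form of $G_2$, $F_4$ and $E_8$.
\item If the nilradical is abelian, so that $K/H$ is a symmetric $R$-space, then every $\Ad$-invariant inertia tensor is Hamiltonizable at every momentum.
\item Further cases arise only from spherical factors of $K/H$, and they are given by explicit formulas. A non-constant multiplier occurs only when $K/H$ is itself a sphere or a real projective space.
\end{itemize}
We assume that $w_0$ has a non-zero component in each simple ideal of $\gu$. This is no restriction when $\gu$ is simple or when $\alpha=0$. At $\alpha=0$ the list does not grow even if one allows arbitrary symplectic forms on $T^*(K/H)$ and multipliers depending on the momenta. Corollary~\ref{cor:trunc} singles out the cases in which the truncated form of \cite{H09} is itself conformally symplectic. In particular, it gives all solutions of the equations in \cite[Theorem~3.6]{H09}. As in \cite{H09}, the Hamiltonian is always the energy.

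The earlier positive results mostly concern the ball. Borisov and Mamaev \cite{BM01} Hamiltonized it for $n=3$. Hochgerner and Garc\'ia-Naranjo \cite{HG09} introduced truncation and treated the homogeneous ball. Jovanovi\'c \cite{J10} found a family of inertia tensors which is Hamiltonizable at $\alpha=0$ for all $n$. For other groups, \cite[Section~4]{H09} shows that the truncated form at $\alpha=0$ works for $\mathrm{Sp}(n,\R)$ with $\I=1$ and a special $w_0$. It also shows that this form fails for $\SL(3,\R)$ with regular $w_0$, and for one $G_2$-system with $\I=1$. The idea of changing the two-form by a term which is annihilated by the dynamics is taken from \cite{EKMR05,BG12}. Our equation \eqref{e:main} is a gauge invariant relative of the $\phi$-simplicity condition of Garc\'ia-Naranjo and Marrero \cite{GM20}.

Section~\ref{sec:rem} collects two general tools, one of which is the skew-torsion holonomy theorem of Nagy \cite{N13} and Olmos--Reggiani \cite{OR12}. The classification is proved in Section~\ref{sec:main}. The central step is to differentiate the multiplier equation along $K$ and to use the positivity of $\I$. If $K/H$ is not symmetric this leads to an inequality between brackets which is incompatible with the bound $4$ for Cartan integers. Section~\ref{sec:ex} spells out the result for several groups.

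\section{Remarks on multipliers and alternating maps}\label{sec:rem}

\subsection{Multipliers near the zero section}
A standard homogeneity argument shows that, for kinetic energy systems, general symplectic forms offer nothing beyond Chaplygin multipliers.

\begin{lemma}\label{lem:scale}
Let $\Ham$ be a kinetic energy Hamiltonian on $T^*U$ and $\vartheta$ the Liouville form. Let $X$ be a vector field of the form $q'=\partial\Ham/\partial p$, $p'=$ quadratic in $p$. Suppose that near a point $q_0$ of the zero section there are a closed two-form $\varpi$ and a function $f>0$ with $i_X\varpi=f\,d\Ham$. Put $F(q):=f(q,0)$. Then $-i_Xd(F\vartheta)=F\,d\Ham$ over a neighborhood of $q_0$.
\end{lemma}

\begin{proof}
Let $h_t(q,p)=(q,tp)$. Since $h_t^*X=tX$ and $h_t^*\Ham=t^2\Ham$ we have $i_Xh_t^*\varpi=t(f\circ h_t)\,d\Ham$. Hence $\varpi_1:=\frac{d}{dt}|_0h_t^*\varpi$ satisfies $i_X\varpi_1=F\,d\Ham$. The form $\varpi_1$ is closed and homogeneous of degree one. Contraction with the Euler field thus gives $\varpi_1=-d\sum S_{ij}(q)p_j\,dq^i$. Inserting $X$ and $\partial/\partial p_j$ we find $\sum_iS_{ij}\,\partial\Ham/\partial p_i=F\,\partial\Ham/\partial p_j$, whence $S_{ij}=F\delta_{ij}$.
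\end{proof}

\subsection{Alternating maps and four-forms}
Let $V$ be a Euclidean space and $\ho\subset\so(V)$ a subalgebra. We call a linear map $E:V\to\ho$ \emph{alternating} if $(Ev)v=0$ for all $v$, that is, if $\ip{(Ex)y,z}$ is a three-form.

\begin{theorem}[{\cite[Theorem~1.1]{N13}, \cite{OR12}}]\label{thm:skew}
Suppose that $\ho\neq\so(V)$ acts irreducibly and admits a non-zero alternating map. Then $V$ is the adjoint representation of a compact simple Lie algebra, and the alternating maps are the multiples of $\ad$.
\end{theorem}

The adjoint representation is transitive on the unit sphere only for $\so(3)$, and three-forms on $\R^3$ are unique up to scale. This gives two consequences.
\begin{enumerate}
\item[(A1)] If $\ho\ne\so(V)$ and its connected group is transitive on the unit sphere, then every alternating map is zero.
\item[(A2)] An endomorphism $E$ of a compact simple Lie algebra with $[Ex,x]=0$ for all $x$ is scalar.
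\end{enumerate}

We identify $\so(n)$ with $\wedge^2\R^n$ by $x\wedge y=xy^t-yx^t$. A symmetric matrix $B$ acts on it by $(\wedge^2B)(x\wedge y)=Bx\wedge By$. A four-form $\Psi$ acts by $\ip{\Psi(x\wedge y),z\wedge w}=\Psi(x,y,z,w)$. The four-forms are precisely the symmetric endomorphisms whose quadratic form vanishes on all $x\wedge y$. They are zero for $n\le3$ and $\Ad$-invariant for $n=4$.

\section{Hamiltonization of the systems associated to semi-simple Lie groups}\label{sec:main}

\subsection{The compressed system and its admissible forms}
Let $G$ be connected and semi-simple with finite center, so that $K$ is compact and connected. Let $\theta$ be the Cartan involution and $\ip{.,.}$ the inner product on $\gu$ defined by $\theta$ and the Killing form. For the structure theory see \cite{K02}. Put
\[
 \qo:=\ho^\perp\cap\ko,\qquad m:=\dim\qo,\qquad \Gamma:=\ad(w_0)^2|\ko .
\]
Subscripts $\ho$ and $\qo$ denote orthogonal projections. The operator $\Gamma$ vanishes on $\ho$, is positive definite on $\qo$, and commutes with $\Ad(H)$. In particular $[\Gamma u,u]\in\qo$ for all $u\in\ko$. For $m\le1$ this bracket vanishes and the compressed system is already Hamiltonian. We assume $m\ge2$ throughout.

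We use the right trivialization $T^*K=K\times\ko\ni(s,M)$. Let $\eta=ds\,s^{-1}$, so that $d\eta(X,Y)=[X,Y]$. Let $\partial_X$ be the derivative along the vector with $\eta=X$. For an endomorphism $E$ of $\ko$ write $E_s=\Ad(s)E\Ad(s)^{-1}$; then $\partial_XE_s=[\ad X,E_s]$. We abbreviate $\J:=\I^{-1}$. The compressed metric, the angular velocity in space and the compressed Hamiltonian are
\[
 \mu=\I_s+\Gamma,\qquad u=\mu^{-1}M,\qquad \Hamc=\tfrac12\ip{M,u}.
\]
With $\Omega^K=-d\ip{M,\eta}$ the dynamics of \cite[Section~3]{H09} are given by
\[
 i(\Xnh)\big(\Omega^K+\ip{\Gamma u,d\eta}\big)=d\Hamc,
 \qquad\text{that is,}\qquad s's^{-1}=u,\quad M'=0.
\]
The group $H$ acts by left multiplication, and $J_H=M_\ho$. As in \cite{H09} the quotient of $K$ by this action is written $K/H$.

Fix $\alpha\in\ho$. We call a non-degenerate two-form $\sigma$ on $\W_\alpha$ \emph{admissible} if $i(\Xnh)\sigma=d\Hamc$ and the pull-back of $\sigma$ to $J_H^{-1}(\alpha)$ is $\Omega^K+\beta$, where $\beta$ is semi-basic over $K$. The first requirement means that
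\begin{equation}\label{e:beta}
 \beta(u,Y)=\ip{[\Gamma u,u],Y}\qquad(Y\in\ko).
\end{equation}
Nothing is assumed about the dependence of $\beta$ on $M$. An example is the truncated form of \cite[Theorem~3.5]{H09}, for which $\beta$ equals
\begin{equation}\label{e:Lam}
 \Lambda(X,Y)=\ip{\Gamma u,[X_\qo,Y_\qo]}-\ip{u_\ho,[\Gamma X_\qo,Y_\qo]}.
\end{equation}
The system is \emph{Hamiltonizable at $\alpha$} if $d(F\sigma)=0$ for some admissible $\sigma$ and some function $F>0$ on $\W_\alpha$, called a multiplier.

\subsection{The mechanical connection}
The space $\J_s\qo$ is the $\mu$-orthogonal complement of $\ho$. It is the graph of a linear map $L:\qo\to\ho$. For $v\in\qo$ and $X\in\ko$ we put
\[
 \hat v:=v+Lv,\qquad g_0v:=\I_s\hat v,\qquad g:=g_0+\Gamma,\qquad AX:=X_\ho-LX_\qo ,
\]
and we let $N$ be the inverse of $Z\mapsto(\I_sZ)_\ho$ on $\ho$. All these are $H$-equivariant functions of $s$. The operators $g_0,g$ on $\qo$ and $N$ on $\ho$ are symmetric and positive definite, and $A$ is the mechanical connection form. Note that
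\[
 \mu\hat v=gv,\qquad A\J_sY=NY_\ho\quad(Y\in\ko).
\]
Differentiating $\I_s\hat v=g_0v$ gives $[X,g_0v]-\I_s[X,\hat v]+\I_s(\partial_XL)v=(\partial_Xg_0)v$. If we apply $A\J_s$ to this, or pair it with $\hat v$, we obtain
\begin{align}
 (\partial_XL)v&=A[X,\hat v]-N[X,g_0v]_\ho,\label{e:dL}\\
 \ip{(\partial_Xg_0)v,v}&=-2\ip{X,[\hat v,g_0v]}.\label{e:dg}
\end{align}
The curvature $\Kc$ of $A$ is the horizontal form with $dA(X,Y)=\Kc(X,Y)+[AX,AY]$. We have $dA(X,Y)=-(\partial_XL)Y_\qo+(\partial_YL)X_\qo+A[X,Y]$. Using \eqref{e:dL} for the middle term we find
\begin{equation}\label{e:curv}
 \Kc(X,Y)=N[g_0X,Y]_\ho-(\partial_{\hat X}L)Y\qquad(X,Y\in\qo).
\end{equation}
A second horizontal equivariant two-form will be needed, namely
\[
 \Nc(X,Y):=N[\Gamma X_\qo,Y_\qo]_\ho .
\]
For a function $F>0$ on $K$ we define $\phi:K\to\ko$ by $\ip{\phi,X}=\partial_X\log F$.

\begin{proposition}[The multiplier equation]\label{prop:crit}
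The system is Hamiltonizable at $\alpha$ with multiplier $F$ if and only if the following hold.
\begin{enumerate}[\upshape(1)]
\item $F$ is a function on $K$, $\phi$ takes values in $\qo$, and
\begin{equation}\label{e:main}
 [\Gamma v,\hat v]=\ip{gv,v}\phi-\ip{\phi,v}gv\qquad(s\in K,\ v\in\qo).
\end{equation}
\item There is $\omega:K\to\wedge^2\ho^*$ with $\ker\omega=\ho_\alpha$ and $\omega(N\alpha,.)=F\ip{\alpha,[N\alpha,.]}$ such that the following two-form on $K$ is closed and $H_\alpha$-invariant:
\[
 \Xi=F\ip{\alpha,\Kc+\Nc}+\omega(A.,A.).
\]
\end{enumerate}
Condition {\upshape(1)} forces $F$ to be a constant multiple of $(\det\mu)^{-1/(2m-2)}$. If {\upshape(1)} can be satisfied on a non-empty open subset of $K$, then it can be satisfied on all of $K$.
\end{proposition}

For $\alpha=0$ condition (2) holds with $\omega=0$. Thus Hamiltonizability at any $\alpha$ implies Hamiltonizability at $0$.

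\begin{proof}
We begin with the last two assertions. View \eqref{e:main} as an identity of vector fields in the variable $p=gv\in\qo$, with $\hat v=\mu^{-1}p$, and take divergences. Since $[\Gamma u,u]\in\qo$ for all $u$, the trace on the left may be taken over $\ko$. It equals
\[
 \tr\big(\ad(\Gamma v)\mu^{-1}-\ad(\hat v)\Gamma\mu^{-1}\big)
 =\tr\big(\ad(\hat v)\I_s\mu^{-1}\big)=\tfrac12\partial_{\hat v}\log\det\mu .
\]
On the right we get $(1-m)\ip{\phi,\hat v}$. Both $F$ and $\det\mu$ are annihilated by $\partial_Z$ for $Z\in\ho$, so the formula for $F$ follows. This computation is local. With this $F$ equation \eqref{e:main} is analytic in $s$, so it extends from an open set to $K$.

Parametrize $J_H^{-1}(\alpha)$ by $(s,p)\in K\times\qo$, where $p=gv$ and $u=\hat v+N\alpha$. Then $\ip{M,\eta}=\ip{p,\eta}+\ip{\alpha,A}$. Let $\sigma=\Omega^K+\beta$ with $\beta$ semi-basic, and suppose $d(F\sigma)=0$. Evaluating this on two variations $P,P'$ of $p$ and a third vector gives $dF(P)P'=dF(P')P$. As $m\ge2$, the function $F$ depends only on $s$. Define $\Xi$ by
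\begin{equation}\label{e:Xi}
 F\sigma=-d\big(F\ip{p,\eta}\big)-\Xi .
\end{equation}
Then $\Xi=F(\ip{\alpha,dA}+\tau)$, where
\begin{equation}\label{e:tau}
 \tau=-\beta-\ip{\phi,\eta}\wedge\ip{p,\eta}.
\end{equation}
Thus $\Xi$ is closed and semi-basic. Hence $\Xi$ and $\tau$ are forms on $K$. Equation \eqref{e:beta} becomes
\[
 \tau(u,Y)=-\ip{[\Gamma v,u],Y}+\ip{gv,v}\ip{\phi,Y}-\ip{\phi,u}\ip{gv,Y},
 \qquad u=\hat v+N\alpha .
\]
We sort this by degree in $v$. The quadratic part with $Y\in\ho$ says that $\phi\in\qo$, and the rest of it is \eqref{e:main}. The linear part is $\tau(\hat v,Y)=\ip{\alpha,\Nc(v,Y)}$, and the constant part is $\tau(N\alpha,.)=0$. These two mean that $\tau=\ip{\alpha,\Nc}+\tau_0(A.,A.)$ with $\tau_0(N\alpha,.)=0$. This is the shape of $\Xi$ in (2), with $\omega=F(\ip{\alpha,[.,.]}+\tau_0)$.

Next we compute the kernel of \eqref{e:Xi}. The form $F\ip{p,\eta}$ is $H$-basic. Pairing a kernel vector with variations of $p$ shows that it is the sum of such a variation and of the generator of some $Z\in\ho$. Pairing it with horizontal vectors shows that the variation is zero. So the kernel consists of the generators of $\ker\omega$. Therefore \eqref{e:Xi} induces a non-degenerate form on $\W_\alpha$ exactly if $\ker\omega=\ho_\alpha$ and $\Xi$ is $H_\alpha$-invariant.

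Conversely, given (1) and (2), define $\sigma$ by \eqref{e:Xi}. The same computations show that it is admissible.
\end{proof}

\subsection{Symmetric $R$-spaces}
Let $\gu^a$ be the eigenspace of $\ad(w_0)$ for the eigenvalue $a$. For $a\ge0$ put $\qo^a=\{x+\theta x:x\in\gu^a\}$. Then $\qo^0=\ho$, $\qo=\oplus_{a>0}\qo^a$, $\Gamma|\qo^a=a^2$, and
\[
 [\qo^a,\qo^b]\subset\qo^{a+b}+\qo^{|a-b|}.
\]
For $a,b>0$ the $\qo^{a+b}$-component of $[x+\theta x,y+\theta y]$ is $[x,y]+\theta[x,y]$. The three-form $\ip{[.,.],.}$ vanishes on $\qo^a\times\qo^b\times\qo^c$, $0<a\le b\le c$, unless $c=a+b$. Therefore
\[
 [\qo,\qo]\subset\ho\iff[\gu^a,\gu^b]=0\text{ for all }a,b>0 .
\]
In this case we call $w_0$ \emph{symmetric}. The corresponding spaces $K/H$ are the symmetric $R$-spaces \cite{KN64}.

We call $w_0$ \emph{effective} if its component in each simple ideal of $\gu$ is non-zero. Then the $\gu^a$ with $a\ne0$ generate $\gu$, so $\ho$ acts faithfully on $\qo$. In general let $\gu'=\ko'\oplus\po'$ be the sum of the simple ideals in which $w_0$ has a non-zero component. Equation \eqref{e:main} involves only the $\ko'$-component of $\J_s\xi$ for $\xi\in\qo$. Hence the problem at $\alpha=0$ is the same as that for $\gu'$ with inverse inertia tensor $\pr_{\ko'}\J|\ko'$. \emph{From now on $w_0$ is effective.}

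If $w_0$ is symmetric then $\qo$ generates $\ko$, and we have the usual decomposition into ideals
\[
 \ko=\zo\oplus\ko_1\oplus\dots\oplus\ko_r,\qquad \ko_i=\ho_i\oplus\qo_i,\qquad \ho_i=[\qo_i,\qo_i].
\]
Here $\zo\subset\qo$ is the center, and $\ho_i$ acts faithfully and irreducibly on $\qo_i$. Thus $\Gamma|\qo_i$ is a scalar $D_i>0$. We write $\alpha=\sum\alpha_i$ with $\alpha_i\in\ho_i$.

The factor $\ko_i$ is \emph{spherical} if $\ad(\ho_i)|\qo_i=\so(\qo_i)$. We then identify $\ko_i=\so(n)$, $\ho_i=\so(n-1)$ and $\qo_i=\R^{n-1}$, the last by $x\mapsto x\wedge e_n$. After scaling the inner product,
\begin{equation}\label{e:sphere}
 [x,y]=-x\wedge y,\qquad
 \ip{[x,y],[z,w]}=\ip{x,z}\ip{y,w}-\ip{x,w}\ip{y,z}\qquad(x,y,z,w\in\qo_i).
\end{equation}
If $\ko$ consists of a single spherical factor we say that the system is \emph{of ball type}, and we write $D$ for $D_1$.

\subsection{Constant multipliers}

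\begin{proposition}\label{prop:sym}
If \eqref{e:main} holds with $\phi\equiv0$, then $g_0$ commutes with $\ad(\ho)$ at every point, and $w_0$ is symmetric.
\end{proposition}

\begin{proof}
Differentiate $[\Gamma v,\hat v]=0$. Since $\Gamma$ is invertible on $\qo$ and commutes with $\ad(\ho)$, we get
\begin{equation}\label{e:diff}
 [v,(\partial_XL)v]=0\qquad(X\in\ko,\ v\in\qo).
\end{equation}
For $X=\hat v$ formula \eqref{e:dL} gives $(\partial_XL)v=-N[v,g_0v]_\ho$. Pairing \eqref{e:diff} with $g_0v$ thus yields $\ip{N[v,g_0v]_\ho,[v,g_0v]_\ho}=0$. As $N$ is positive definite, $[v,g_0v]_\ho=0$ for all $v$. This is the first assertion.

Polarizing $[\Gamma v,\hat v]=0$ gives, for $X\in\qo^a$, $Z\in\qo^b$ and $a,b>0$,
\begin{equation}\label{e:pol}
 (a^2-b^2)[X,Z]+a^2[X,LZ]+b^2[Z,LX]=0 .
\end{equation}
The last two terms lie in $\qo^a$ and $\qo^b$. Taking the $\qo^{a+b}$-component we see that
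\begin{equation}\label{e:ab}
 [\gu^a,\gu^b]=0\qquad\text{for }a\ne b,\quad a,b>0.
\end{equation}
It remains to prove $[\gu^a,\gu^a]=0$. The case $b=a$ of \eqref{e:pol} says that $\ip{LX,[Y,Z]}$ is a three-form on $\qo^a$. The case $b=2a$, paired with $Y\in\qo^a$, says that
\[
 \ip{LZ,[X,Y]}=3\ip{Z,[X,Y]}\qquad(X,Y\in\qo^a,\ Z\in\qo^{2a}).
\]

Fix $s$ and $Y\in\qo^a$, and let $X,X'\in\qo^a$. By \eqref{e:diff} we have $\ip{(\partial_XL)Y,[X',Y]}=0$. Insert \eqref{e:dL} and $A[X,\hat Y]=[X,Y]_\ho-L[X,Y]_\qo-L[X,LY]$. The two facts just noted turn this into
\begin{equation}\label{e:key}
\begin{split}
 \ip{N[X,g_0Y]_\ho,[X',Y]_\ho}
 ={}&\ip{[X,Y]_\ho,[X',Y]_\ho}-3\ip{[X,Y]_\qo,[X',Y]_\qo}\\
 &-\ip{[X,LY],[X',LY]} .
\end{split}
\end{equation}
Let $g_a=\pr_{\qo^a}g_0|\qo^a$. Since $g_0$ commutes with $\ad(\ho)$ we have $[X,g_0Y]_\ho=[g_0X,Y]_\ho=[g_aX,Y]_\ho$. Define $P\ge0$ on $\qo^a$ by $\ip{PX,X'}=\ip{N[X,Y]_\ho,[X',Y]_\ho}$. The left side of \eqref{e:key} is $\ip{Pg_aX,X'}$, and the right side is symmetric in $X,X'$. So $P$ commutes with the positive definite operator $g_a$, and $Pg_a\ge\varepsilon P$ for some $\varepsilon>0$. Putting $X'=X$ we obtain
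\[
 |[X,Y]_\ho|^2-3|[X,Y]_\qo|^2\ge\varepsilon\ip{N[X,Y]_\ho,[X,Y]_\ho}.
\]
Consequently,
\begin{equation}\label{e:ineq}
 |[X,Y]_\ho|^2>3\,|[X,Y]_\qo|^2\qquad\text{whenever }X,Y\in\qo^a,\ [X,Y]\ne0 .
\end{equation}

Suppose that $[\gu^a,\gu^a]\ne0$. Then there are restricted roots $\lambda,\nu$ with $\lambda(w_0)=\nu(w_0)=a$, a vector $x\in\gu_\lambda$, and $0\ne z\in[x,\gu_\nu]$. Put $f=-\theta x$, and scale $x$ so that $x,[x,f],f$ is a standard $\mathfrak{sl}_2$-triple. The operator $\ad f$ is the adjoint of $\ad x$. By \eqref{e:ab} we have $[x,z]=0$. So $z$ is a highest weight vector, of weight
\[
 k=2\ip{\lambda+\nu,\lambda}/\ip{\lambda,\lambda}.
\]
Here $k\ge1$ because $z$ lies in the image of $\ad x$. Moreover $k\le4$, because $k$ is a Cartan integer of a possibly non-reduced root system. For $y=[f,z]\in\gu^a$ the $\mathfrak{sl}_2$-relations give
\[
 [x,y]=kz,\qquad |y|^2=k|z|^2,\qquad |[f,y]|^2=2k(k-1)|z|^2 .
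\]
Take $X=x+\theta x$ and $Y=y+\theta y$. Then $[X,Y]_\qo=k(z+\theta z)$ and $[X,Y]_\ho=-(1+\theta)[f,y]$. Hence
\[
 |[X,Y]_\ho|^2\le8k(k-1)|z|^2\le6k^2|z|^2=3\,|[X,Y]_\qo|^2,
\]
which contradicts \eqref{e:ineq}.
\end{proof}

\begin{proposition}\label{prop:const}
Equation \eqref{e:main} holds with $\phi\equiv0$ if and only if $w_0$ is symmetric and $\J=\J_0+\sum\Psi_i$. Here $\J_0$ is $\Ad(K)$-invariant, and the $\Psi_i$ are four-forms acting on the spherical factors $\ko_i=\so(n_i)$ with $n_i\ge5$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:sym} we may assume that $w_0$ is symmetric. If $g_0$ commutes with $\ad(\ho)$ then
\[
 [\hat v,g_0v]=g_0[Lv,v]\qquad\text{and}\qquad[\Gamma v,\hat v]=-\Gamma[Lv,v].
\]
A constant $g_0$ commutes with $\ad(\ho)$ by equivariance. So Proposition~\ref{prop:sym} and \eqref{e:dg} show that \eqref{e:main} with $\phi\equiv0$ is equivalent to the constancy of $g_0^{-1}=\pr_\qo\J_s|\qo$. The tensors in the statement have this property.

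Conversely, let $g_0$ be constant. Let $\J_0$ be the average of $\J_s$ over $K$, and put $E=\J-\J_0$. Then $\ip{E_s\xi,\xi}=0$ for all $s$ and all $\xi\in\qo$. Thus $E_s\qo\subset\ho$, and differentiation gives $[E_s\xi,\xi]=0$. Polarize this with $\xi\in\qo_i$ and $\xi'\in\qo\cap\qo_i^\perp$. The two resulting terms lie in orthogonal spaces, so $E_s\xi'$ annihilates $\qo_i$. Therefore $E_s\zo=0$ and $E_s\qo_i\subset\ho_i$. Since $\Ad(K)\qo_i$ spans $\ko_i$, the operator $E$ preserves each $\ko_i$.

If $\ko_i$ is spherical then $\Ad(K)\qo_i$ is the set of all $x\wedge y$, so $E|\ko_i$ is a four-form. It has average zero, and hence vanishes for $n_i\le4$.

If $\ko_i$ is not spherical then, by Theorem~\ref{thm:skew}, either $E_s|\qo_i=0$ for all $s$, or $E_s|\qo_i=f(s)E^0$ with a fixed injective map $E^0$. In the second case $(\partial_\xi E_s)\xi=[\xi,E_s\xi]=0$ shows that $\partial_\xi f=0$ for $\xi\in\qo_i$. Now $\qo_i$ generates $\ko_i$, and the other ideals do not move $E_s|\ko_i$. So $f$ is constant, and it vanishes because its average does. In both cases $E|\ko_i=0$.
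\end{proof}

\subsection{Non-constant multipliers}

\begin{proposition}\label{prop:nonconst}
If \eqref{e:main} holds with non-constant $F$, then the system is of ball type.
\end{proposition}

\begin{proof}
Suppose first that $\dim\qo^a\le1$ for all $a>0$. Then $[\ho,\qo]=0$, so the left side of \eqref{e:main} does not depend on $s$. It vanishes at a critical point of $F$, hence everywhere. Choosing $0\ne v\perp\phi$ gives $\phi\equiv0$, which is excluded.

So $\dim\qo^a\ge2$ for some $a>0$. Consider a point where $\phi\ne0$. For $b>0$ and $0\ne v\in\qo^b\cap\phi^\perp$ equation \eqref{e:main} reads
\[
 \ip{gv,v}\phi=b^2[v,Lv]\in\qo^b .
\]
Taking $b=a$ shows that $\phi\in\qo^a$. Any other $\qo^b$ is then orthogonal to $\phi$, and so it must be zero. Thus $\qo=\qo^a$, the element $w_0$ is symmetric, and $\Gamma=D:=a^2$ on $\qo$. The same equation shows that no non-zero $v\perp\phi$ is orthogonal to $[\ho,\phi]$. So $[\ho,\phi]=\qo\cap\phi^\perp$, and the identity component $H^\circ$ is transitive on the unit sphere of $\qo$.

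Assume that $\ad(\ho)|\qo\ne\so(\qo)$. By transitivity, the spectrum of $-\ad(e)^2$ on $\qo\cap e^\perp$ is the same for all unit vectors $e\in\qo$. It has at least two elements. Otherwise $K/H$ would have constant curvature, and $\ho=[\qo,\qo]\neq0$ would act as $\so(\qo)$.

At a critical point of $F$ the map $L$ is alternating by \eqref{e:main}. So $L=0$ by (A1), that is, $\J_s\qo=\qo$. Let $s_0$ be a critical point and $e\in\qo$ a unit eigenvector of $\J_{s_0}$. Along the curve $s(t)=\exp(te)s_0$ the vector $e$ remains an eigenvector of $\J_{s(t)}$. Hence $Le=0$ and $ge\in\R e$ there. Equation \eqref{e:main} at $v=e$ gives $\phi=\varphi e$, where $\varphi=\frac{d}{dt}\log F$. Its polarization gives
\[
 D[e,Lv]=-\varphi\,gv\qquad(v\in\qo\cap e^\perp).
\]
Fix $0\ne\xi\in\qo\cap e^\perp$, and put $\rho(t)=\ip{(\J_{s(t)}+D^{-1})\xi,\xi}>0$. With $v=g_0^{-1}\xi\perp e$ we have $\J_s\xi=\hat v$ and $\ip{gv,\xi}=D\rho$. Therefore
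\[
 \rho'=2\ip{[e,Lv],\xi}=-2\varphi\rho ,
\]
and $\rho$ is a positive multiple of $F^{-2}$. If $-\ad(e)^2\xi=k^2\xi$, then $\rho$ is a linear combination of $1$, $\cos2kt$ and $\sin2kt$. Two different values of $k\ge0$ occur, so $F$ is constant along the curve.

It follows that $\phi=0$ along the curve, so every $\J_{s(t)}$ preserves $\qo$ and $\ho$. The same then holds for the derivative $[\ad e,\J_{s_0}]$. But this commutator also interchanges $\qo$ and $\ho$, so it is zero. The eigenvectors $e$ span $\qo$, which generates $\ko$. Hence $\J$ is $\Ad$-invariant, and $\det\mu$ and $F$ are constant. This is a contradiction.
\end{proof}

In the rest of this subsection the system is of ball type. Only $\Ad(s)$ matters, so we may take $s\in\SO(n)$. Dividing $\I$ and $\Gamma$ by $D$ does not affect \eqref{e:main}, so we assume $D=1$. By \eqref{e:sphere}, equation \eqref{e:main} then reads
\begin{equation}\label{e:ball}
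 \ip{Lv-[\phi,gv],[z,v]}=0\qquad(v,z\in\qo).
\end{equation}
For $\Psi=0$ the next lemma is Jovanovi\'c's theorem \cite{J10}.

\begin{lemma}\label{lem:B}
Let $\J+1=\wedge^2B+\Psi$ with $B$ positive definite and $\Psi$ a four-form. Let $\delta=\ip{Bs^{-1}e_n,s^{-1}e_n}$, and let $\phi_B$ be the logarithmic gradient of $\delta^{-1/2}$. Then
\begin{equation}\label{e:LB}
 Lv=[\phi_B,gv]+\Psi_sg_0v .
\end{equation}
Equation \eqref{e:main} holds if and only if $\phi=\phi_B$ and $\Psi(x,Bx,.,.)=0$ for all $x\in\R^n$.
\end{lemma}

\begin{proof}
Put $B_s=sBs^{-1}$. From $\partial_X\delta=-2\ip{B_se_n,X}$ for $X\in\qo$ we get $B_se_n=\delta(e_n+\phi_B)$. For $\xi=g_0v$ this gives
\[
 B_s\xi\wedge B_se_n=p\wedge(e_n+\phi_B),\qquad p=\delta B_s\xi-\ip{B_se_n,\xi}B_se_n\perp e_n .
\]
On the other hand $(\J_s+1)\xi=gv+Lv$, and $\Psi_s\xi\in\ho$. So $p=gv$, and \eqref{e:LB} follows.

Now \eqref{e:ball} becomes $\ip{[\phi-\phi_B,gv],[z,v]}=-\Psi_s(\xi,e_n,z,v)$. The right side vanishes when $v$ is an eigenvector of $g$. So $\phi-\phi_B$ has to be parallel to every eigenvector, that is, $\phi=\phi_B$. Since $v=p-\xi$, what remains of \eqref{e:ball} is the polynomial identity
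\[
 \ip{Bx,x}\,\Psi(x,y,By,z)=\ip{Bx,y}\,\Psi(x,y,Bx,z)\qquad(x,y,z\in\R^n).
\]
(It is homogeneous in $x$ and unaffected by adding multiples of $x$ to $y$ or $z$.) The identity certainly holds if $\Psi(x,Bx,.,.)\equiv0$. Conversely, it implies that the quadratic form $x\mapsto\Psi(x,y,Bx,z)$ is a multiple of the irreducible polynomial $\ip{Bx,x}$. This form vanishes at an eigenvector of $B$, so it is zero.
\end{proof}

\begin{lemma}\label{lem:ballnec}
If \eqref{e:main} holds with non-constant $F$, then $\J+1=\wedge^2B+\Psi$ for a positive definite $B$ and a four-form $\Psi$.
\end{lemma}

\begin{proof}
By \eqref{e:ball}, $b(x,y,z):=\ip{Lx-[\phi,gx],[y,z]}$ is a three-form on $\qo$. Write $b(x,y,z)=\ip{b_xy,z}$. Put $R=1+g_0^{-1}$, so that $gv=R\xi$ for $\xi=g_0v$.

\emph{Step 1: $b$ has a kernel.} For $X\in\qo$ we have
\begin{align*}
 \tfrac12\ip{(\partial_XR)\xi,\xi}&=\ip{[X,\J_s\xi],\xi}=\ip{Lv,[\xi,X]}\\
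 &=\ip{\phi,\xi}\ip{R\xi,X}-\ip{\phi,X}\ip{R\xi,\xi}+b(R\xi,\xi,X).
\end{align*}
In terms of $S=F^{-2}R^{-1}$ and $\psi=-S\phi$ this is
\begin{equation}\label{e:sin}
 \partial_XS=X\psi^t+\psi X^t+[b_X,S].
\end{equation}
Equivariant functions on $K$ are tensor fields on the round sphere, and $\partial_X$ is the Levi-Civita derivative. For $b=0$, \eqref{e:sin} is the basic equation for geodesically equivalent metrics, and we adapt a familiar eigenvalue argument from that theory \cite{BoM03}.

Work at a point with $\phi\ne0$ near which the multiplicities of $S$ are constant. By \eqref{e:sin}, an eigenvalue $\lambda$ has gradient $2\ip{\psi,e}e$ for \emph{every} unit $\lambda$-eigenvector $e$. Since $\psi\ne0$ we can choose $\lambda$ with non-zero gradient. Then $\lambda$ is simple, and $e^\perp$ is tangent to its level sets. So $X\mapsto\partial_Xe$ is symmetric on $e^\perp$. Differentiating $Se=\lambda e$ gives
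\[
 \partial_Xe=\ip{\psi,e}(\lambda-S)^{-1}X-b_eX\qquad(X\perp e).
\]
Hence $b_e=0$. By continuity, $b$ has a non-trivial kernel on the closure of $\{\phi\ne0\}$. The open set $\{\phi\ne0\}$ is neither empty nor all of $K$, so it has a boundary point. \emph{We fix such a point.} There $\phi=0$, and $b_e=0$ for some $e\ne0$.

\emph{Step 2: the $b_x$ commute with $g$.} Put $QX=\partial_X\phi$. By \eqref{e:dL}, $(\partial_XL)v=[X,v]-L[X,Lv]-N[X,g_0v]$. So the derivative of \eqref{e:ball} at our point is
\begin{equation}\label{e:B1}
 \ip{[X,v]-N[X,g_0v]-[QX,gv],[z,v]}=\ip{b_vX,b_vz}\qquad(X,v,z\in\qo).
\end{equation}
With $X=g_0v$ and $T=1+Qg_0$ this becomes
\[
 \ip{Tv,v}\ip{gv,z}-\ip{gv,v}\ip{Tv,z}=\ip{b_vgv,b_vz}.
\]
Thus each eigenvector of $g$ is an eigenvector of $T$, and $T$ is symmetric. For $z=e$ the right side vanishes. So $\ip{gv,v}$ divides $\ip{Tv,v}$, which means that $T=cg$ for some $c\in\R$. Now $z=gv$ yields $b_vgv=0$. Equivalently, every $b_x$ commutes with $g$. Also $Q=(cg-1)g_0^{-1}=1-(1-c)R$.

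\emph{Step 3: the blocks of $\J_s+1$.} The $\qo\qo$-block is $R$. The mixed block is $\ip{\J_sx,[y,z]}=b(g_0^{-1}x,y,z)$, which is a three-form by Step~2. The $\ho\ho$-block of $\J_s$ is $N+Lg_0^{-1}L^t$, where $L^t[x,y]=b_xy$. By Step~2,
\[
 \ip{Lg_0^{-1}L^t[X,g_0v],[z,v]}=\ip{b_vX,b_vz}.
\]
Define $E(x,y,z,w)=\ip{(\J_s+1)[x,y]-(1-c)[Rx,Ry],[z,w]}$, a symmetric bilinear form on $\wedge^2\qo$. Then \eqref{e:B1} says that $E(X,g_0v,z,v)=0$. In an eigenbasis of $g_0$, with eigenvalues $\gamma_i>0$, this is
\[
 \gamma_jE_{ijkl}+\gamma_lE_{ilkj}=0 .
\]
Let $E_{ijkl}\ne0$. We have $E_{jilk}=E_{ijkl}$ and $E_{jkli}=E_{ilkj}$, so also $\gamma_iE_{ijkl}+\gamma_kE_{ilkj}=0$. Thus $\gamma_j\gamma_k=\gamma_i\gamma_l$. Exchanging $k$ and $l$ gives $\gamma_j\gamma_l=\gamma_i\gamma_k$, whence $\gamma_i=\gamma_j$. Applied to $E_{ilkj}\ne0$ the same reasoning gives $\gamma_i=\gamma_l$. Therefore $E_{ilkj}=-E_{ijkl}$ for all indices, and $E$ is a four-form.

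Evaluating $\J_s+1>0$ on $[x,y]$ now shows that $1-c>0$. Let $B_s$ be $(1-c)^{1/2}R$ on $\R^{n-1}$ and $(1-c)^{-1/2}$ on $\R e_n$. The three blocks of $\J_s+1-\wedge^2B_s$ are zero, a three-form and a four-form. So this operator is a four-form on $\R^n$.
\end{proof}

\subsection{Non-zero momentum}
Let $\Xi$ be as in Proposition~\ref{prop:crit}. We evaluate $d\Xi=0$ on $(\hat X,\hat Y,Z)$ and on $(\hat X,Z,Z')$, where $X,Y\in\qo$ and $Z,Z'\in\ho$. Since $\Kc$ and $\Nc$ are horizontal and equivariant, this gives
\begin{align}
 \omega(\Kc(X,Y),Z)&=F\ip{\alpha,[\Kc(X,Y)+\Nc(X,Y),Z]},\label{e:K1}\\
 \partial_{\hat X}\omega&=0.\label{e:K2}
\end{align}

\begin{lemma}\label{lem:alpha}
Suppose that the system is Hamiltonizable at $\alpha$. Let $\ko_i=\so(n)$ be a spherical factor with $n\ge4$ and $\alpha_i\ne0$. Then $F$ is constant and $\I|\ko_i$ is $\Ad$-invariant.
\end{lemma}

\begin{proof}
By Propositions~\ref{prop:const} and~\ref{prop:nonconst}, $\I$ preserves $\ko_i$. The bracket identifies $\wedge^2\qo_i$ with $\ho_i$. So $\Kc$ and $\Nc=D_iN$ become endomorphisms of $\ho_i$, and $\Nc$ is invertible. Let $\si$ be a simple ideal of $\ho_i$ in which $\alpha$ has a non-zero component. Unless $n=5$ we have $\si=\ho_i$.

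For $\rho\in\ho_i$ put $Z=\Kc\rho$ in \eqref{e:K1}. This gives $\ip{\alpha,[\Nc\rho,\Kc\rho]}=0$ at every point. By equivariance $\alpha$ may be replaced by any element in the span of $\Ad(H^\circ)\alpha$. This span is an ideal containing $\si$. So $E=\pr_\si\Kc\Nc^{-1}$ satisfies $[Z,EZ]=0$ for all $Z\in\ho_i$. By polarization $E$ vanishes on the complementary ideal, and by (A2) it is scalar on $\si$. Hence
\[
 \pr_\si\Kc=\kappa\,\pr_\si\Nc .
\]
The function $\kappa$ is $H^\circ$-invariant and rational in the entries of $\Ad(s)$.

Let $Z'\in\si$ and $\rho=\Nc^{-1}Z'$. Then $\Kc\rho\equiv\kappa Z'$ modulo $\ho_\alpha$. Indeed, for $n=5$ the second simple ideal either lies in $\ho_\alpha$ or satisfies an identity of the same kind. Now \eqref{e:K1} reads
\[
 \kappa\,\omega(Z',.)=F(1+\kappa)\ip{\alpha,[Z',.]}.
\]
Take $Z'\notin\ho_\alpha=\ker\omega$. We conclude that $\kappa\ne0,-1$. By \eqref{e:K2} and $H^\circ$-invariance, $F(1+\kappa)/\kappa$ is a non-zero constant. In particular, along any curve $\exp(tX)s_0$ the function $F$ extends meromorphically to $t\in\mathbb C$.

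Suppose that $F$ is not constant. By Proposition~\ref{prop:nonconst} and Lemmas~\ref{lem:B} and~\ref{lem:ballnec}, there is such a curve along which $F^{-2}=b_1\cos^2t+b_2\sin^2t$ with $0<b_1<b_2$. This function has simple complex zeros, so it is not the square of a meromorphic function. Hence $F$ is constant, and so is $\kappa$.

For $n=4$ we are done by Proposition~\ref{prop:const}. Let $n\ge5$. Then $\J|\ko_i=c^{-1}+\Psi$ with $c>0$, and on $\qo_i$ we have $g_0=c$ and $L=c\Psi_s$. Put $C(X,Y)=(\partial_{\hat X}L)Y$ for $X,Y\in\qo_i$. By \eqref{e:curv}, $C=cN-\Kc$ is skew in $X,Y$. Together with \eqref{e:diff} this shows that $\ip{C(X,Y),[Z,W]}$ is a four-form on $\qo_i$. Moreover
\[
 \pr_\si C=(c-\kappa D_i)\pr_\si N,\qquad \tr(\pr_\si N)>0 .
\]
If $n\ge6$ then $\pr_\si C=C$ is traceless, so $c=\kappa D_i$ and $C=0$.

If $n=5$ then $\Psi$ has a kernel vector $x\ne0$. Choose $s$ with $X:=sx\perp e_5$. At this point $LX=0$ and $\partial_XL|\qo_i=0$. So $C$ is a four-form with a kernel on a four-dimensional space, and it vanishes there. Again the constant $c-\kappa D_i$ is zero. Since $C$ is everywhere a multiple of the Hodge star, $\pr_\si C=0$ gives $C=0$.

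Thus $L|\qo_i$ is annihilated by the horizontal fields $\hat X$, $X\in\qo_i$, and by their brackets. The vertical parts of these brackets span $\ho_i$, because $\Kc=cN$. So $L:\qo_i\to\ho_i$ commutes with $\ad(\ho_i)$. For $n\ge5$ there is no such non-zero map $\R^{n-1}\to\so(n-1)$. Hence $\Psi_s\qo_i=0$ for all $s$, and $\Psi=0$.
\end{proof}

\subsection{The cases of Hamiltonization}

\begin{theorem}[Hamiltonization at arbitrary momentum]\label{thm:main}
Let $\gu$ be semi-simple, $w_0$ effective, $\dim K/H\ge2$ and $\alpha\in\ho$. The system is Hamiltonizable at $\alpha$ if and only if $w_0$ is symmetric and one of the following holds.
\begin{enumerate}[\upshape(1)]
\item $\I^{-1}=\J_0+\sum\Psi_i$, where $\J_0$ is $\Ad(K)$-invariant. The sum runs over the spherical factors $\ko_i=\so(n_i)$ with $n_i\ge5$ and $\alpha_i=0$, and $\Psi_i$ is a four-form on $\R^{n_i}$.
\item The system is of ball type with $\ko=\so(n)$, we have $n=3$ or $\alpha=0$, and
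\[
 D\,\I^{-1}+1=\wedge^2B+\Psi .
\]
Here $B$ is positive definite and not scalar, and $\Psi$ is a four-form with $\Psi(x,Bx,.,.)=0$ for all $x$.
\end{enumerate}
The multiplier is constant in case {\upshape(1)}. In case {\upshape(2)} it is a multiple of $\ip{Bs^{-1}e_n,s^{-1}e_n}^{-1/2}$.

If the conditions fail for $\alpha=0$, then near no point of the zero section of $T^*(K/H)$ are there a closed two-form $\varpi$ and a function $f>0$ with $i(\Xnh)\varpi=f\,d\Hamc$.
\end{theorem}

\begin{proof}
Suppose that the system is Hamiltonizable at $\alpha$. Then \eqref{e:main} holds. If $F$ is constant, Proposition~\ref{prop:const} and Lemma~\ref{lem:alpha} give (1). Otherwise Proposition~\ref{prop:nonconst} and Lemmas~\ref{lem:ballnec}, \ref{lem:B} and~\ref{lem:alpha} give (2).

Conversely, \eqref{e:main} holds in both cases by Proposition~\ref{prop:const} and Lemma~\ref{lem:B}. It remains to verify Proposition~\ref{prop:crit}(2). In case (2) take $\omega=0$. Then $\Xi=0$ if $\alpha=0$. If $n=3$ then $\Xi$ is $H_\alpha$-invariant and descends to a surface, so it is closed.

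In case (1) all our objects split along the ideals $\zo,\ko_i$. Consider a factor with $\alpha_i\ne0$. There $L$ and $N$ are constant and commute with $\ad(\ho_i)$, and $g_0$ is a scalar $c_i>0$. Hence $[\alpha_i,N\alpha_i]=0$. By \eqref{e:curv} the $\ho_i$-component of $\Nc$ is $D_i/c_i$ times that of $\Kc$. Put
\begin{equation}\label{e:shift}
 \alpha'=\sum_{\alpha_i\ne0}(1+D_i/c_i)\,\alpha_i,\qquad \omega=\ip{\alpha',[.,.]}.
\end{equation}
Then $H_{\alpha'}=H_\alpha$ and $\omega(N\alpha,.)=0=\ip{\alpha,[N\alpha,.]}$. With $F=1$ we get $\Xi=d\ip{\alpha',A}$, which is closed and $H_\alpha$-invariant.

Finally, suppose that $\varpi$ and $f$ exist. Lemma~\ref{lem:scale} provides the admissible form $-F^{-1}d(F\vartheta)$ with multiplier $F$ over an open subset of $K/H$. The derivation of \eqref{e:main} was local, so this equation holds on an open subset of $K$. By Proposition~\ref{prop:crit} the system is Hamiltonizable at $0$.
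\end{proof}

\begin{corollary}[The truncated form]\label{cor:trunc}
Under the assumptions of Theorem~\ref{thm:main}, the form induced on $\W_\alpha$ by $\Omega^K+\Lambda$ is conformally symplectic if and only if $w_0$ is symmetric, $[\alpha,\ho]=0$, and one of the following holds.
\begin{enumerate}[\upshape(1)]
\item $\I$ is $\Ad(K)$-invariant and preserves $\ho$.
\item The system is of ball type and $D\,\I^{-1}+1=\wedge^2B$ with $B$ positive definite.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that we are in one of the cases of Theorem~\ref{thm:main}. The form \eqref{e:tau} with $\beta=\Lambda$ has to be independent of $v$. By \eqref{e:Lam} this means
\[
 \ip{Lv,[\Gamma X,Y]}=\ip{\phi,X}\ip{gv,Y}-\ip{\phi,Y}\ip{gv,X}\qquad(X,Y,v\in\qo).
\]
In case (1) of the theorem this says $L=0$, that is, all $\Psi_i=0$ and $\I\ho=\ho$. In case (2) it says $\Psi=0$, by \eqref{e:LB}. When it holds we have $\tau=\ip{\alpha,\Nc}$, so $\omega=F\ip{\alpha,[.,.]}$. Then \eqref{e:K1} requires $\ip{\alpha,[\Nc(X,Y),Z]}=0$. The values of $\Nc$ span $\ho$, so $\alpha$ has to be central. For central $\alpha$ we have $\omega=0$, and $\Xi$ is the closed form found in the proof of the theorem.
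\end{proof}

\section{Examples}\label{sec:ex}

Let $\gu$ be simple and $w_0\neq0$ dominant. Then $w_0$ is symmetric precisely when only one simple restricted root is non-zero on $w_0$, and this root has coefficient $1$ in the highest root \cite{KN64}. So Theorem~\ref{thm:main} can be read off from the root system.

\subsection{$\SO(p,q)$ and Chaplygin's ball}
For $\SO(n,1)$ the system is of ball type. When $n=3$ every positive definite operator on $\so(3)$ has the form $\wedge^2B$, and we recover \cite{BM01}. For general $n$ the choice $\Psi=0$, $B=\sqrt D\,\mathrm{diag}(a_i^{-1})$ gives the tensors
\[
 \I(e_i\wedge e_j)=\frac{Da_ia_j}{D-a_ia_j}\,e_i\wedge e_j
\]
of \cite{J10}. The homogeneous ball is Hamiltonian at every $\alpha$, as asserted in \cite{HG09}. For $n\ge4$ and $\alpha\ne0$, however, Corollary~\ref{cor:trunc} shows that the truncated form is not closed. It has to be changed along the coadjoint orbit as in \eqref{e:shift}.

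For $p\ge q\ge2$ and $w_0$ of rank one, $K/H$ is covered by $S^{p-1}\times S^{q-1}$. Only case (1) of the theorem occurs. Thus Jovanovi\'c's tensors with non-scalar $B$ do not survive on the factors, not even on a factor $S^2$.

\subsection{$\SL(n,\R)$ and $\SL(n,\mathbb C)$}
Let $n\ge3$. The element $w_0$ is symmetric exactly if it has two distinct eigenvalues. So no flag manifold other than a Grassmannian admits a Hamiltonizable inertia tensor. Over real projective space the system is of ball type. Over all other real and complex Grassmannians, including $\mathbb CP^{n-1}$, the system is Hamiltonizable at a given $\alpha$ if and only if $\I$ is $\Ad$-invariant.

\subsection{$\mathrm{Sp}(n,\R)$}
Let $n\ge2$. Up to conjugation the symmetric elements are $\mathrm{diag}(a,\dots,a,-a,\dots,-a)$, with $K/H=\mathrm U(n)/\mathrm O(n)$. At each $\alpha$ the Hamiltonizable tensors are the two-parameter family of invariant ones. It contains the example $\I=1$ of \cite{H09}.

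\subsection{$\mathrm{SU}(n,n)$}
Let $n\ge2$ and let $w_0$ be symmetric. Then $K/H=\mathrm U(n)$, and $\ho$ is the diagonal in $\mathfrak{su}(n)\oplus\mathfrak{su}(n)$. An invariant $\I$ with different eigenvalues on the two summands does not preserve $\ho$. It therefore fails the criterion of \cite[Theorem~3.6]{H09}. Nevertheless it is Hamiltonizable at every $\alpha$. So the choice of truncation matters even at $\alpha=0$.

\subsection{$G_2$, $F_4$, $E_8$ and non-reduced root systems}
In the root systems $G_2$, $F_4$, $E_8$ and $BC_r$ no coefficient of the highest root equals $1$. This covers all non-compact real forms of $G_2$, $F_4$ and $E_8$, as well as $\mathrm{SU}(p,q)$ and $\mathrm{Sp}(p,q)$ with $p\ne q$. For these groups no choice of $w_0\ne0$, $\I$ and $\alpha$ is Hamiltonizable.

\section{Questions}

We have kept the energy as the Hamiltonian, and this matters. If $\I$ is $\Ad$-invariant then, for any $w_0$, the angular velocity is constant and the motion on $K$ is that of the unconstrained body. It is then Hamiltonian on each $\W_\alpha$ for the function $\frac12\ip{\I u,u}$. Which other inertia tensors become Hamiltonizable when the Hamiltonian may be changed?

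At $\alpha\ne0$ our results concern admissible forms and effective $w_0$. If $w_0$ is not effective, the remaining factors of $K$ act like internal rotors. The conditions for $\alpha=0$ are still necessary by Proposition~\ref{prop:crit}, but we have not determined which couplings to the rotors are allowed.

\end{document}
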